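# Large deviations on Gromov-hyperbolic spaces by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boulanger, Mathieu, Sert and Sisto that the displacement of a non-elementary random walk on a Gromov-hyperbolic space, under a finite exponential moment, satisfies a large deviation principle whose rate function is proper, convex and zero only at the drift. The main step is a maximum principle for the expected Gromov product at one fixed time. It replaces the deviation inequalities, pivotal times or stationary measures of earlier proofs. We also reprove their large deviation principle for the translation length.

## 1. Introduction

Consider an isometric action of a countable group $\Gamma$ on a metric space $(X,d)$, a point $o\in X$, and independent random elements $\omega_1,\omega_2,\dots$ of $\Gamma$ with common law $\mu$. Set
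$$\gamma_n=\omega_1\cdots\omega_n,\qquad z_n=\gamma_n o,\qquad d_n=d(o,z_n),$$
with $\gamma_0=\mathrm{id}$. The measure $\mu$ has a *finite first moment* if $\mathbb E\,d_1<\infty$, and a *finite exponential moment* if $\mathbb E\,e^{\lambda_0d_1}<\infty$ for some $\lambda_0>0$. In either case, subadditivity gives the existence of the *drift*
$$l=\lim_{n\to\infty}\frac{\mathbb E\,d_n}{n}.$$

We are concerned with the probability that $d_n/n$ is far from $l$ when $X$ is Gromov-hyperbolic, possibly not proper. We call $\mu$ **non-elementary** if there are two independent loxodromic elements in the semigroup generated by its support (see §3.2).

### 1.1. Main results

Real random variables $Z_n$ satisfy the *large deviation principle* (LDP) with a lower semicontinuous rate function $I:\mathbb R\to[0,\infty]$ if, for all Borel sets $E\subset\mathbb R$,
$$-\inf_{\operatorname{int}E}I\le\liminf_{n}\frac1n\ln\mathbb P(Z_n\in E)\le\limsup_{n}\frac1n\ln\mathbb P(Z_n\in E)\le-\inf_{\overline E}I .$$
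The function $I$ is *proper* if its sublevel sets are compact. Our variables are non-negative, so $I=\infty$ on $(-\infty,0)$.

The purpose of this article is to give a simpler proof of the following result of Boulanger, Mathieu, Sert and Sisto [BMSS].

**Theorem 1.1.** *Suppose that $X$ is geodesic and Gromov-hyperbolic, and that $\mu$ is non-elementary and has a finite exponential moment. Then $(d_n/n)$ satisfies the LDP. Its rate function $I$ is proper and convex, and $I(\alpha)=0$ if and only if $\alpha=l$.*

We also give a short proof of their companion theorem on the translation length $\tau(g)=\inf_{x\in X}d(x,gx)$.

**Theorem 1.2.** *If in addition $d(o,go)$ is bounded on the support of $\mu$, then $(\tau(\gamma_n)/n)$ satisfies the LDP with the same rate function $I$.*

Apart from elementary probability, the only result we quote is a textbook criterion for the LDP (Theorem 3.1).

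### 1.2. Earlier work

The existence of a convex rate function comes from concatenating trajectories; see [BMSS, §4], [Se] for matrix products, and [Co] for a recent general treatment. The difficulty in Theorem 1.1 is to show that $I>0$ on $[0,l)$. We know of three approaches.

1. In [BMSS, §§6–9], the walk is sampled along a Schottky set and shown to move away from every point. Deviation inequalities in the style of [MS] follow, and then exponential tails for Gromov products.
2. Gouëzel [Go] constructs pivotal times, and Choi [Ch] extends the construction to spaces with contracting isometries. This method needs no moment assumption for deviations from below, a refinement that we do not recover.
3. One can use stationary measures on the horofunction compactification and convergence to the boundary. This is done by Benoist and Quint [BQ] for proper spaces, and by Maher and Tiozzo [MT] in general. Deviation estimates are derived along these lines in [Ho], [Su] and [AS].

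Our argument needs no stopping times, no decomposition into pivots and no measure on a boundary. It does not require knowing beforehand that the walk is transient or that $l>0$.

## 2. Presentation of the proof

Write $(x,y)_w=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$ for the Gromov product, and abbreviate $(x,y)_o$ to $(x,y)$. From now on $X$ is geodesic and Gromov-hyperbolic and $\mu$ is non-elementary.

### 2.1. The main estimate

**Proposition 2.1.** *Assume that $\mu$ has a finite first moment. For each integer $k\ge2$ there is a constant $C_k$ such that, for all $n$,*
$$\sup_{x\in X}\mathbb E\,(x,z_n)\le\frac{\mathbb E\,d_n}{k}+C_k .$$
*In particular, $\sup_x\mathbb E\,(x,z_n)=o(n)$.*

The function $f(x)=\mathbb E\,(x,z_n)$ is harmonic up to an error that does not depend on $n$. So if $f$ is almost maximal at $x$, it is almost maximal at any fixed finite family of translates of $x$. We can arrange for $k$ of these translates to lie in different directions as seen from $o$. Since $z_n$ follows at most one of these directions, the $k$ values of $f$ add up to at most $\mathbb E\,d_n$ plus a constant. Section 6 makes this precise.

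The sublinear bound itself is known, and sharper estimates are proved in [BMSS, §9] and [Ch]. Our contribution is this direct proof, which we have not found in the literature. It is a finite-time version of the classical argument, going back to Furstenberg [Fu], that rules out atoms of a stationary measure by considering those of largest mass. Gorodetski and Kleptsyn [GK] use a related argument for convolutions of measures on compact spaces.

### 2.2. The remaining steps

The other steps are streamlined versions of known arguments.

- Section 4 proves the LDP by the insertion of [BMSS, §4], combined with the Ruelle–Lanford subadditive method. Working with small intervals lets us treat both sides of $l$ together.
- Section 5 deduces the uniqueness of the zero of $I$ from Proposition 2.1 by a Chernoff bound on blocks. This reduction comes from [BMSS, §5], where it is credited to an idea of Asselah and Schapira; compare also [MS] and [Su].
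- Section 7 proves Theorem 1.2, using insertion and cyclic permutations as in [BMSS, §10].

The only geometric input to Theorem 1.1 is Lemma 3.2, a variant of the Schottky property of [BMSS] which follows from two-set ping-pong.

## 3. Definitions and preliminaries

### 3.1. Large deviations

For real random variables $Z_n$ and $\alpha\in\mathbb R$, put
$$I_{li}(\alpha)=-\lim_{\varepsilon\to0}\liminf_n\frac1n\ln\mathbb P(|Z_n-\alpha|<\varepsilon),$$
and define $I_{ls}(\alpha)$ in the same way with $\limsup$. Thus $I_{ls}\le I_{li}$. The sequence is *exponentially tight* if $\limsup_n\frac1n\ln\mathbb P(|Z_n|>R)\to-\infty$ as $R\to\infty$.

**Theorem 3.1** ([DZ, Theorem 4.1.11 and Lemma 1.2.18]). *An exponentially tight sequence with $I_{li}=I_{ls}$ satisfies the LDP. Its rate function is this common value, and it is proper.*

### 3.2. Hyperbolicity

Let $|g|=d(o,go)$. The triangle inequality gives
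$$0\le(x,y)\le d(o,y),\qquad|(x,y)-(x,y')|\le d(y,y'),\qquad|(gx,gy)-(x,y)|\le|g|. \tag{3.1}$$
Expanding the definition of the Gromov product gives
$$|gh|=|g|+|h|-2(g^{-1}o,ho),\qquad(gx,go)+(x,g^{-1}o)=|g|. \tag{3.2}$$
Hyperbolicity means that, for some $\delta\ge0$ and all $x,y,z,w\in X$,
$$(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\delta. \tag{3.3}$$

A sequence $(x_n)$ *converges at infinity* if $(x_m,x_n)\to\infty$ as $m,n\to\infty$. Two such sequences have the *same limit* if $(x_n,y_n)\to\infty$. An isometry $g$ is *loxodromic* if $(g^no)_{n\in\mathbb Z}$ is a quasi-geodesic. Its two halves then have limits $g^+$ and $g^-$ at infinity. Loxodromic elements $a,b$ are *independent* if $a^+,a^-,b^+,b^-$ are distinct.

The following lemma is proved in Appendix A.

**Lemma 3.2.** *For each $k\ge2$ there are $p\ge1$, a finite set $F\subset\operatorname{supp}\mu^{*p}$ and $C\ge0$ with the following property. Given $y\in X$ and $\sigma\in\{1,-1\}$, one can choose $s_0,\dots,s_{k-1}\in F$ so that, for every $z\in X$,*
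$$(s_i^{\sigma}y,z)>C\quad\text{for at most one index } i.$$

Whenever we apply this lemma, we write $c=\min_{s\in F}\mu^{*p}(s)>0$.

## 4. Existence of the rate function

**Proposition 4.1.** *If $\mu$ has a finite exponential moment, then $(d_n/n)$ satisfies the LDP with a proper convex rate function $I$.*

**Proof.** We check the hypotheses of Theorem 3.1. Exponential tightness follows from
$$\mathbb P(d_n>Rn)\le\big(e^{-\lambda_0R}\,\mathbb E\,e^{\lambda_0d_1}\big)^n.$$

Apply Lemma 3.2 with $k=2$ and $\sigma=1$, taking $y=ho$ and $z=g^{-1}o$. It shows that
$$\text{for all } g,h\in\Gamma \text{ there is } s\in F \text{ with } (g^{-1}o,sho)\le C. \tag{4.1}$$
By (3.2), $|gsh|$ is then within $D=2C+\max_{s\in F}|s|$ of $|g|+|h|$.

Write $\gamma_{m+p+n}$ as a product of three independent blocks of lengths $m,p,n$. Given the outer blocks $g$ and $h$, the middle block equals the element $s$ of (4.1) with probability at least $c$. Hence, for $u,v\in\mathbb R$ and $r,r'>0$,
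$$\mathbb P\big(|d_{m+p+n}-u-v|<r+r'+D\big)\ge c\,\mathbb P(|d_m-u|<r)\,\mathbb P(|d_n-v|<r'). \tag{4.2}$$

Let $P_n(\alpha,\varepsilon)=\mathbb P(|d_n/n-\alpha|<\varepsilon)$. Fix $\alpha$, $\varepsilon$ and any $n$ with $D+p|\alpha|\le n\varepsilon/2$. Choose $R$ such that $\mathbb P(d_j<R)\ge\frac12$ for $0\le j<n+p$. For $N=j+m(n+p)$ with $j$ in this range, $m$ applications of (4.2) give
$$\mathbb P\big(|d_N-mn\alpha|<R+m(n\varepsilon+D)\big)\ge\tfrac12\big(cP_n(\alpha,\varepsilon)\big)^m.$$
On this event $|d_N-N\alpha|<R+(n+p)|\alpha|+\frac32\varepsilon N$, which is less than $2\varepsilon N$ for large $N$. Therefore
$$\liminf_N\frac1N\ln P_N(\alpha,2\varepsilon)\ge\frac{\ln\big(cP_n(\alpha,\varepsilon)\big)}{n+p}.$$
Take the $\limsup$ in $n$ and let $\varepsilon\to0$. This gives $I_{li}\le I_{ls}$, so Theorem 3.1 applies.

Finally, (4.2) with $m=n$ shows that, for large $n$,
$$P_{2n+p}\Big(\frac{\alpha+\beta}2,2\varepsilon\Big)\ge c\,P_n(\alpha,\varepsilon)P_n(\beta,\varepsilon).$$
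Hence $I_{ls}(\frac{\alpha+\beta}2)\le\frac12\big(I_{li}(\alpha)+I_{li}(\beta)\big)$. So $I$ is midpoint convex. Being lower semicontinuous, it is convex. ∎

## 5. Deviations from above and from below

In this section we finish the proof of Theorem 1.1, assuming Proposition 2.1.

**Proposition 5.1.** *If $\mu$ has a finite exponential moment, then for every $\varepsilon>0$ there are $A,\lambda>0$ such that, for all $n$,*
$$\mathbb P(|d_n-nl|\ge3\varepsilon n)\le2Ae^{-\lambda\varepsilon n}.$$

**Proof.** By Proposition 2.1 and the definition of $l$, we can fix $j\ge1$ with
$$|\mathbb E\,d_j-jl|+2\sup_x\mathbb E\,(x,z_j)\le\varepsilon j.$$
Let $Y=d_j+jl$. Since $\mathbb E\,e^{\lambda_0Y}<\infty$, we can fix $\lambda\in(0,\lambda_0)$ with $\lambda\,\mathbb E[Y^2e^{\lambda Y}]\le\varepsilon j$.

For $n\ge0$, the element $h=\gamma_n^{-1}\gamma_{n+j}$ is independent of $\gamma_n$ and distributed as $\gamma_j$. By (3.2),
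$$\xi:=d_{n+j}-d_n-jl=|h|-jl-2(\gamma_n^{-1}o,ho).$$
Thus $|\mathbb E[\xi\mid\gamma_n]|\le\varepsilon j$. Also $|\xi|\le|h|+jl$, by the triangle inequality. Using $e^u\le1+u+u^2e^{|u|}$, we obtain
$$\mathbb E[e^{\pm\lambda\xi}\mid\gamma_n]\le1+\lambda\varepsilon j+\lambda^2\,\mathbb E[Y^2e^{\lambda Y}]\le e^{2\lambda\varepsilon j}.$$
Induction in steps of $j$ now gives, for all $n$,
$$\mathbb E\,e^{\pm\lambda(d_n-nl)}\le Ae^{2\lambda\varepsilon n},\qquad\text{where } A=\max_{0\le i<j}\mathbb E\,e^{\lambda|d_i-il|}<\infty.$$
Markov's inequality, applied for both signs, concludes the proof. ∎

**Proof of Theorem 1.1.** Proposition 4.1 gives the LDP with a proper convex rate function $I=I_{li}=I_{ls}$. By Proposition 5.1, $P_n(l,\varepsilon)\to1$ for every $\varepsilon>0$, so $I(l)=0$. If $\alpha\ne l$, the same proposition shows that $P_n(\alpha,|\alpha-l|/2)$ decays exponentially, so $I(\alpha)>0$. ∎

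## 6. The maximum principle

**Proof of Proposition 2.1.** Let $p,F,C$ be given by Lemma 3.2 for this $k$. Fix $n$ and set
$$f(x)=\mathbb E\,(x,z_n),\qquad M=\sup_Xf.$$
By (3.1), $M\le\mathbb E\,d_n<\infty$.

We add $p$ steps at the end of the walk and remove $p$ steps at its beginning. With $h=\omega_{p+1}\cdots\omega_{p+n}$, (3.1) gives
$$(x,z_n)\le(x,z_{n+p})+d(z_n,z_{n+p})\le(\gamma_p^{-1}x,ho)+d_p+d(z_n,z_{n+p}).$$
The element $h$ is independent of $\gamma_p$ and distributed as $\gamma_n$. Taking expectations,
$$f(x)\le\mathbb E\,f(\gamma_p^{-1}x)+2\,\mathbb E\,d_p\qquad\text{for all } x\in X. \tag{6.1}$$

Choose $x$ with $f(x)\ge M-1$. The random variable $M-f(\gamma_p^{-1}x)$ is non-negative, and by (6.1) its mean is at most $1+2\,\mathbb E\,d_p$. Since $\gamma_p$ takes each value in $F$ with probability at least $c$,
$$f(s^{-1}x)\ge M-\frac{1+2\,\mathbb E\,d_p}{c}\qquad\text{for all } s\in F. \tag{6.2}$$

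Now take $s_0,\dots,s_{k-1}$ from Lemma 3.2, with $y=x$ and $\sigma=-1$. At most one of the $k$ products $(s_i^{-1}x,z_n)$ exceeds $C$, and none exceeds $d_n$. Summing and taking expectations,
$$\sum_{i=0}^{k-1}f(s_i^{-1}x)\le\mathbb E\,d_n+kC. \tag{6.3}$$
Together, (6.2) and (6.3) give
$$M\le\frac{\mathbb E\,d_n}{k}+C_k,\qquad C_k=C+\frac{1+2\,\mathbb E\,d_p}{c},$$
and $C_k$ does not depend on $n$. Thus $\limsup_n\frac1n\sup_x\mathbb E\,(x,z_n)\le l/k$ for every $k$, which proves the last assertion. ∎

**Remark 6.1.** Although it is not needed above, Proposition 2.1 also recovers the fact, due to [MT], that $l>0$ under a finite first moment. With $k=3$ and (3.2), it gives $\mathbb E\,d_{m+n}-\mathbb E\,d_m\ge\frac13\mathbb E\,d_n-2C_3$ for all $m,n$. Summing over $m=0,n,2n,\dots$ yields
$$nl\ge\tfrac13\mathbb E\,d_n-2C_3.$$
It remains to see that $\mathbb E\,d_n$ is unbounded, for which we argue as in [BMSS, §6]. Given $R$, let $T$ be the first time at which $d_T\ge R$. It is almost surely finite, because some block of increments almost surely has as its product a fixed element $g$ of the semigroup with $|g|\ge2R$. On $\{T\le n\}$ we have $R\le d_n+d(z_T,z_n)$. Conditioning on $T$ gives $R\,\mathbb P(T\le n)\le2\sup_i\mathbb E\,d_i$. Letting $n\to\infty$, we get $\sup_i\mathbb E\,d_i\ge R/2$.

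## 7. Large deviations for the translation length

We use two standard facts (compare [CDP, Chapters 9 and 10]), whose short proofs we include.

**Lemma 7.1.** *Let $g$ be an isometry of $X$, and let $w$ be the midpoint of a geodesic from $o$ to $go$. Then*

1. $|g|-2(go,g^{-1}o)-2\delta\le\tau(g)\le|g|$;
2. $d(w,gw)\le\tau(g)+6\delta$.

**Proof.** (1) The upper bound is clear. For $x\in X$ and either sign,
$$d(x,gx)\ge d(o,g^{\pm1}x)-d(o,x)=|g|-2(x,g^{\mp1}o).$$
By (3.3), one of the two products $(x,g^{\mp1}o)$ is at most $(go,g^{-1}o)+\delta$.

(2) Since $(o,go)_w=0$, (3.3) gives $\min\{(o,x)_w,(x,go)_w\}\le\delta$ for every $x$. Equivalently,
$$d(x,w)\le\max\{d(x,o),d(x,go)\}-|g|/2+2\delta. \tag{7.1}$$
By (3.2) and (1), $|g^2|\le|g|+\tau(g)+2\delta$. So (7.1) with $x=g^{-1}o$ gives $d(o,gw)\le|g|/2+\tau(g)+4\delta$. Since $d(gw,go)=|g|/2$, (7.1) with $x=gw$ gives the claim. ∎

**Proof of Theorem 1.2.** Let $B$ bound $|g|$ on the support of $\mu$. The variables $\tau(\gamma_n)/n$ lie in $[0,B]$, so they are exponentially tight. Put $Q_n(\alpha,\varepsilon)=\mathbb P(|\tau(\gamma_n)/n-\alpha|<\varepsilon)$, and let $p,F,C$ be as in (4.1). By Theorem 3.1, it suffices to show that, for fixed $\alpha,\varepsilon$ and all large $n$,
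$$Q_{n+p}(\alpha,2\varepsilon)\ge c\,P_n(\alpha,\varepsilon)\qquad\text{and}\qquad Q_n(\alpha,\varepsilon)\le n\,P_n(\alpha,2\varepsilon).$$
Indeed, for the sequence $\tau(\gamma_n)/n$, the first inequality gives $I_{li}\le I$ and the second gives $I_{ls}\ge I$.

*First inequality.* Given $h\in\Gamma$, (4.1) with $g=h$ provides $s\in F$ with $(h^{-1}o,sho)\le C$. By (3.1), $((sh)^{-1}o,sho)\le C+|s|$. By Lemma 7.1(1), $\tau(sh)$ is therefore within $2C+3\max_{s\in F}|s|+2\delta$ of $|h|$. Write $\gamma_{n+p}=\gamma_ph$. Given $h$, we have $\gamma_p=s$ with probability at least $c$, and the inequality follows.

*Second inequality.* Let $w$ be the midpoint of a geodesic from $o$ to $z_n$. Repeatedly halving the path $z_0,\dots,z_n$ and using (3.3), we find $i\in\{0,\dots,n-1\}$ with
$$d(w,z_i)-B\le(z_i,z_{i+1})_w\le(z_0,z_n)_w+\delta\lceil\log_2n\rceil=\delta\lceil\log_2n\rceil.$$
By Lemma 7.1(2),
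$$\tau(\gamma_n)\le d(z_i,\gamma_nz_i)\le\tau(\gamma_n)+6\delta+2B+2\delta\lceil\log_2n\rceil.$$
For each fixed $i$, the variable $d(z_i,\gamma_nz_i)=|\omega_{i+1}\cdots\omega_n\omega_1\cdots\omega_i|$ has the law of $d_n$. A union bound over $i$ finishes the proof. ∎

## Appendix A. Proof of Lemma 3.2

Let $a,b$ be independent loxodromic elements of the semigroup generated by the support of $\mu$. Independence implies that
$$K=\sup_{i,j\in\mathbb Z}(a^io,b^jo)<\infty.$$
Indeed, suppose that $(a^{i_r}o,b^{j_r}o)\to\infty$. Then $|i_r|,|j_r|\to\infty$ by (3.1), and we may assume that the signs are constant, say positive. Applying (3.3) twice along the chain $a^ro,\ a^{i_r}o,\ b^{j_r}o,\ b^ro$ gives $(a^ro,b^ro)\to\infty$. This means $a^+=b^+$, a contradiction.

Put $L=K+2\delta$. After replacing $a$ and $b$ by suitable positive powers, we may assume that both lie in $\operatorname{supp}\mu^{*q}$ for the same $q$, and that $|a^i|,|b^i|>2L$ for all $i\ne0$. Define
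$$U=\{x:(x,a^io)>L\text{ for some } i\in\mathbb Z\},\qquad V=\{x:(x,b^io)>L\text{ for some } i\in\mathbb Z\}.$$
These sets have two properties.

**(i)** *If $x\in U$ and $x'\in V$, then $(x,x')\le L$.* Otherwise, two applications of (3.3) would give $(a^io,b^jo)>K$ for some $i,j$. In particular $U\cap V=\emptyset$, because $(x,x)=d(o,x)>L$ for $x\in U$.

**(ii)** *For $i\ne0$, we have $a^i(X\setminus U)\subset U$ and $b^i(X\setminus V)\subset V$.* Indeed, if $x\notin U$, then (3.2) gives $(a^ix,a^io)=|a^i|-(x,a^{-i}o)>L$. The same argument applies to $b$.

Let $F$ be the set of products of $k$ factors from $\{a,b\}$, and let $p=kq$ and $C=L+k\max\{|a|,|b|\}+\delta$. Given $y$ and $\sigma$, we may assume by symmetry that $y\notin U$. The points
$$y_i=b^{\sigma i}a^{\sigma(k-i)}y,\qquad0\le i<k,$$
are of the form $s_i^\sigma y$ with $s_i\in F$. For $i<j$, property (ii) and the disjointness of $U$ and $V$ give
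$$b^{-\sigma i}y_i=a^{\sigma(k-i)}y\in U,\qquad b^{-\sigma i}y_j=b^{\sigma(j-i)}a^{\sigma(k-j)}y\in V.$$
By (i) and (3.1), $(y_i,y_j)\le L+|b^i|\le C-\delta$. By (3.3), no point $z$ can then satisfy both $(y_i,z)>C$ and $(y_j,z)>C$. ∎
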